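\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\jac}{{\mathcal J}}
\newcommand{\hess}{{\mathcal H}}
\newcommand{\grad}{\nabla}
\newcommand{\tp}{^{\rm t}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Polynomial Hessians with arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem of Gordan--Noether type for singular Hessians over $\C$, in every dimension and every degree. If the Hessian matrix of $h$ has rank $r$, then the algebraic closure of $\C(\grad h)$ in $\C(x)$ has at most $2r$ generators, each of which is a rational function of bounded degree in a bounded number of linear forms, with coefficients in the field of the preceding generators. The bounds are explicit and depend on $r$ only.

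This is deduced from a theorem about all rational fibrations of projective space whose fibers have given degree and codimension. Another consequence is that every quasi-translation in dimension $n\ge2$ has a nonconstant polynomial invariant whose degree is bounded in terms of $n$. We show by example that the degree bound for Hessians must grow with $r$.
\end{abstract}

\section{Introduction}

Write $x=(x_1,\ldots,x_n)$. We use $\jac$ for the Jacobian matrix, $\grad$ for the gradient and $\hess$ for the Hessian matrix. Let $h\in\C(x)$ and
$$
r:=\rk\hess h=\trdeg_\C\C(\grad h).
$$
The \emph{gradient field} $F_h$ of $h$ is the algebraic closure of $\C(\grad h)$ in $\C(x)$.

The function $h$ is a polynomial of degree at most one in $x$ over $F_h$, and $h\in F_h$ if $h$ is a form of degree at least two. Once $F_h$ is known, the candidates for $h$ are the solutions of a system of linear differential equations (proposition \ref{gradfield}). So the nonlinear part of the classification of singular Hessians is the description of the fields $F_h$.

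Hesse claimed that a form with $\det\hess h=0$ can be expressed in fewer than $n$ linear forms. Gordan and Noether \cite{GN} proved this for $n\le4$. For $n=5$, they showed that every counterexample lies, after a linear transformation, in a ring
\begin{equation}\label{GNring}
\C[x_1,x_2,\,p_3(x_1,x_2)x_3+\cdots+p_n(x_1,x_2)x_n].
\end{equation}
Further classifications were obtained in the following cases, among others:
\begin{itemize}
\item polynomials in at most three variables \cite{BE};
\item cubic forms in at most seven variables, see \cite{GR};
\item in any dimension, polynomials with $r\le2$, forms with $r\le4$, and polynomials with $r\le4$ under additional hypotheses \cite{dB}.
\end{itemize}
In higher dimensions, many series of examples are known \cite{CRS,GRS}. Those of \cite{GRS} are not of the classical types, and led their authors to expect that the general problem is very intricate and may need other methods. We are not aware of an earlier result in the style of \eqref{GNring} which covers all singular Hessians.

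\subsection{Towers of bounded degree}

The ring \eqref{GNring} is built in steps. Each generator has degree one over the preceding generators, and the unbounded degrees occur only in the coefficients $p_i$. We show that this is what happens in general, provided that degree one is replaced by bounded degree. Put
$$
\beta(r,\delta):=(2r\delta)^{3^r r!}\qquad\mbox{and}\qquad\beta(r):=\beta(r,1).
$$
For $r\ge1$, we prove the following in corollaries \ref{maincor} and \ref{lnd}.
\begin{enumerate}[\upshape (i)]
\item $F_h=\C(t_1,\ldots,t_m)$ with $m\le2r$, where each $t_j$ is a quotient of polynomials of degree at most $\beta(r)$ in at most $\beta(r)$ linear forms. The polynomials and the linear forms have their coefficients in $\C(t_1,\ldots,t_{j-1})$.
\item If $h$ is a polynomial, then $F_h$ contains a nonconstant polynomial of degree at most $\beta(r)$ in at most $\beta(r)$ linear forms over $\C$.
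\item Every quasi-translation in dimension $n\ge2$ has a nonconstant polynomial invariant of degree at most $\beta(n-1)$.
\end{enumerate}
Neither $n$ nor $\deg h$ occurs in the bounds of (i) and (ii), and the case $r=n-1$ of Hesse's problem is included. A quasi-translation is a polynomial map $x+H$ with $\jac H\cdot H=0$, and the bound in (iii) is independent of $\deg H$.

The classifications in \cite{dB} start from an apex at infinity of the image of $\grad h$. Such an apex is a nonzero constant vector in the column space of $\hess h$, which by symmetry amounts to a nonzero linear form in $F_h$. Likewise, Gordan and Noether start from linear invariants of quasi-translations. Linear invariants need not exist \cite{dBqt}, and (ii) and (iii) say what does exist. In theorem \ref{lower}, we give polynomials with $r=n-1=2k^2$ for which all nonconstant polynomials in $F_h$ have degree at least $k$.

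Our bounds are certainly far too large. For small $r$, they do not replace the explicit lists above. Furthermore, the $t_j$ in (i) are rational functions, and we do not treat the removal of denominators.

\subsection{Fibrations of projective space}

The field $F_h$ defines a fibration of $\PP^n$ by linear spaces of codimension $r$, i.e.\@ a congruence of order one. These congruences were classified for $r=2$ by Kummer and Ran \cite{Ran}. For larger $r$, there are classifications under conditions on the fundamental locus, see e.g.\@ \cite{DP,Pes}. Our main theorem, theorem \ref{main}, applies to all of them, and also to fibrations whose fibers have any degree $\delta$. The latter generality is needed for the induction.

The proof runs as follows. We embed the base $T$ of the fibration by Chow coordinates. A general line of $\PP^n$ gives a curve on $T$. Neither its degree nor its anticanonical degree is bounded, but in section \ref{sec:curves} we bound their ratio by $\delta^2$. The theorem of Miyaoka and Mori then shows that $T$ is covered by curves of bounded degree. In section \ref{sec:fib}, we deduce that $T$ is fibered by varieties of bounded degree. Their preimages form a new fibration of $\PP^n$, whose fibers have smaller codimension and bounded degree again. Section \ref{sec:main} carries out this induction.

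The last two sections do not depend on the main theorem. In section \ref{sec:linear}, we show that a tower of at most $r(r+1)/2$ \emph{linear} forms suffices for polynomials, if one drops the demand that the tower stays inside $F_h$.

\section{Closed subfields}

For $v\in\C(x)^n$, write $D_v:=\sum_i v_i\,\partial/\partial x_i$.

\begin{definition}
A field $L$ with $\C\subseteq L\subseteq\C(x)$ is \emph{closed} if it is algebraically closed in $\C(x)$. Its \emph{generic fiber} $X_L\subseteq\PP^n_L$ is the projective closure of the affine variety defined by the relations over $L$ between $x_1,\ldots,x_n$. We put
$$
\deg L:=\deg X_L,\qquad V(L):=\{v\in L^n\mid D_vL=0\},
$$
and call $\nu(L):=n-\dim_LV(L)$ the \emph{width} of $L$.
\end{definition}

The variety $X_L$ is geometrically integral, of codimension $\trdeg_\C L$, with function field $\C(x)$.

\begin{lemma}\label{transl}
Let $L$ be closed and $v\in L^n$. Then $v\in V(L)$, if and only if $X_L$ is invariant under the translations along $v$.
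\end{lemma}

\begin{proof}
Let $I\subseteq L[X_1,\ldots,X_n]$ be the ideal of relations. The second condition says that $I$ is stable under $\partial_v:=\sum_iv_i\,\partial/\partial X_i$. If $D_vL=0$ and $f\in I$, then $(\partial_vf)(x)=D_v(f(x))=0$, so $I$ is stable. If $I$ is stable, then $\partial_v$ induces an $L$-derivation of $\C(x)$ which sends $x$ to $v$. This derivation is $D_v$.
\end{proof}

Part (i) below is the classical linearity of the fibers of a gradient map.

\begin{proposition}\label{gradfield}
\begin{enumerate}[\upshape (i)]
\item Let $h\in\C(x)$ and $r=\rk\hess h$. Then $x\tp\grad h-h\in F_h$, and there is a $B\in\Mat_{r,n}(F_h)$ of rank $r$ with $Bx\in F_h^r$. Consequently, $\deg F_h=1$ and $V(F_h)=\ker B$.
\item Let $F$ be closed, of degree one and transcendence degree $r$. Order the variables as $x=(x',x'')$ such that $X_F$ is given by $r$ equations $x'+B'x''=c$ over $F$. Then the $h\in\C(x)$ with $\grad h\in F^n$ are exactly the functions $y\tp x-g$, where $y=(y',y'')\in F^n$ and $g\in F$ satisfy
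$$
dy''=(B')\tp dy'\qquad\mbox{and}\qquad dg=c\tp dy'.
$$
They all have Hessian rank at most $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h=y\tp x-g$, then $y=\grad h$ is equivalent to
\begin{equation}\label{legendre}
dg=x\tp dy.
\end{equation}
\begin{enumerate}[\upshape (i)]
\item Take $y=\grad h$. By \eqref{legendre}, $g$ is algebraic over $\C(y)$, so $g\in F_h$. Let $w_1,\ldots,w_r$ be a transcendence basis among the $y_i$, and put $B_{ji}:=\partial y_i/\partial w_j\in F_h$. Then $B$ has rank $r$, and \eqref{legendre} gives $(Bx)_j=\partial g/\partial w_j\in F_h$. So $X_{F_h}$ lies in a linear space of codimension $r$, and hence equals it. Now apply lemma \ref{transl}.
\item If $y=\grad h\in F^n$, then $g\in F$ by (i). Substitute $x'=c-B'x''$ in \eqref{legendre}, and use that the components of $x''$ are algebraically independent over $F$. \qedhere
\end{enumerate}
\end{proof}

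\section{Curves of small degree on the base}\label{sec:curves}

In this section and the next, $L$ is a closed field with
$$
\rho:=\trdeg_\C L,\qquad 1\le\rho<n,\qquad\delta:=\deg L,
$$
except in lemma \ref{chain}, which is about arbitrary fields.

Let $R(p_1,\ldots,p_\rho)$ be the Chow form of $X_L$, see \cite[Ch.\@ 3]{GKZ}. It is an absolutely irreducible polynomial over $L$ in the homogeneous coordinates of $\rho$ points, of degree $\delta$ in each point. It vanishes if and only if the points are dependent or their span meets $X_L$. In particular,
\begin{equation}\label{choweq}
p\in X_L\iff R(p,p_2,\ldots,p_\rho)=0\mbox{ for all }p_2,\ldots,p_\rho.
\end{equation}
We scale $R$ such that one coefficient is $1$, and call its coefficients the \emph{Chow coordinates}. They generate $L$, because distinct general fibers have distinct Chow forms. So they define a rational map from $\PP^n$ onto a projective variety $T$ of dimension $\rho$ with function field $L$. We call $T$ the \emph{base} of $L$. Degrees on $T$ refer to this embedding.

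We use the following result, see \cite{MM} or \cite[Th.\@ II.5.8]{Kol}.

\begin{theorem}[Miyaoka and Mori]\label{MM}
Let $Z$ be a smooth projective variety, $A$ a nef divisor on $Z$, and $C\subseteq Z$ an irreducible curve with $K_Z\cdot C<0$. Then every point of $C$ lies on a rational curve $C'$ with
$$
A\cdot C'\le 2\dim Z\cdot\frac{A\cdot C}{-K_Z\cdot C}.
$$
\end{theorem}

Let $Z\to T$ be a resolution of singularities, and let $A$ be the pull-back of the hyperplane class. The rational map $f\colon\PP^n\dashrightarrow Z$ is regular along a general line $\ell$. Put
$$
\Delta:=\deg(f^*A|_\ell)>0\qquad\mbox{and}\qquad\kappa:=-\deg(f^*K_Z|_\ell).
$$

\begin{proposition}\label{ratio}
$\Delta\le\delta^2\kappa$.
\end{proposition}

\begin{proof}
Choose a dense open $U\subseteq\PP^n$ on which $f$ is a smooth morphism. For $p\in U$, let $X_p$ be the closure of the fiber of $f|_U$ through $p$. After shrinking $U$, the $X_p$ form a flat family of integral varieties of degree $\delta$, and $f(p)$ gives the Chow form of $X_p$.

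Take a general flag $\ell\subset\Lambda\subseteq\PP^n$, where $\Lambda$ is linear of dimension $\rho+1$. Let $Y\subseteq\ell\times\Lambda$ be the closure of
$$
Y^\circ:=\{(p,q)\mid p\in\ell\cap U,\ q\in X_p\cap\Lambda,\ q\ne p\}.
$$
Let $H$ be the pull-back of the hyperplane class of $\Lambda$, and let $\sigma\subset Y$ be the diagonal of $\ell\times\ell$. We prove three claims.

\begin{itemize}
\item \emph{$Y$ is an irreducible surface, whose general fiber over $\ell$ has degree $\delta$.}

Let $J$ be the set of all $(p,q,\ell,\Lambda)$ with $p\in U$, $q\in X_p\setminus\{p\}$, $p\in\ell\subset\Lambda$ and $q\in\Lambda$. It is a bundle with irreducible fibers over the irreducible variety of pairs $(p,q)$, so it is irreducible. Its dimension exceeds that of the variety of flags by two.

By Bertini's theorem, $X_p\cap\Lambda$ is an integral curve of degree $\delta$ on a dense open subset of $J$. Since $Y^\circ$ is the fiber of $J$ over a general flag, each component of $Y^\circ$ is a surface which meets this open subset. So no component lies over a single $p\in\ell$. As the general fiber over $\ell$ is irreducible, there is only one component.

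\item \emph{$\Delta\le H^2$.}

Let $\Pi\subset\Lambda$ be a general linear subspace of dimension $\rho-1$. Then $(\ell,\Pi)$ is a general pair of subspaces of $\PP^n$, and $\ell\cap\Pi=\varnothing$. Write the Chow coordinates on $\ell$ as binary forms of degree $\Delta$ without a common factor. Then $R$ becomes an irreducible polynomial in $p\in\ell$ and $p_1,\ldots,p_\rho$, of degree $\Delta$ in $p$. For general $p_1,\ldots,p_\rho$ spanning $\Pi$, it therefore has $\Delta$ distinct zeros $p$, all in $U$.

For each of them, $X_p$ meets $\Pi$. This gives $\Delta$ distinct points of $Y\cap(\ell\times\Pi)$. Since $\Pi$ is the intersection of two general hyperplanes of $\Lambda$, there are at most $H^2$ such points.

\item \emph{On some resolution of $Y$, the curve $\sigma$ lifts to a section with $\sigma^2\ge\rho+2-\kappa$.}

We use the graph of a foliation along a curve, as in \cite{BM}. The fibers of $f|_\Lambda$ define a foliation $\mathcal G$ of $\Lambda$ by curves. Its singular set has codimension at least two, so $\ell$ avoids it. The pairs $(p,q)$, with $p\in\ell$ and $q$ on the local leaf through $p$, form a germ $\Sigma$ of a smooth analytic surface along $\sigma$. The normal bundle of $\sigma$ in $\Sigma$ is $T_{\mathcal G}|_\ell$.

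For general $p$, the local leaf lies in $X_p\cap\Lambda$, so $\Sigma\subseteq Y$. Thus $\Sigma$ is a smooth branch of $Y$ at every point of $\sigma$, and it lifts to an open subset of the normalization of $Y$. Resolve the normalization without changing its smooth locus. Then $\sigma^2=\deg T_{\mathcal G}|_\ell$.

The differential of $f$ maps the vector bundle $(T_\Lambda/T_{\mathcal G})|_\ell$ to $f^*T_Z|_\ell$, and this map is generically an isomorphism. As $\deg T_\Lambda|_\ell=\rho+2$, we get $\rho+2-\sigma^2\le\kappa$.
\end{itemize}

On this resolution, $H-\delta\sigma$ has degree zero on the fibers over $\ell$. So $(H-\delta\sigma)^2\le0$ by the Hodge index theorem. Since $H\cdot\sigma=1$, we conclude that
$$
\Delta\le H^2\le2\delta-\delta^2\sigma^2\le2\delta+\delta^2(\kappa-\rho-2)\le\delta^2\kappa. \qedhere
$$
\end{proof}

\begin{corollary}\label{cover}
The union of the integral curves of degree at most $2\rho\delta^2$ on $T$ is dense in $T$.
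\end{corollary}

\begin{proof}
By proposition \ref{ratio}, $\kappa>0$ and $\Delta/\kappa\le\delta^2$. Apply theorem \ref{MM} to the curves $f(\ell)$, at points where $Z\to T$ is an isomorphism. These points are dense, and curves through them are not contracted in $T$.
\end{proof}

\section{Fibrations of small degree on the base}\label{sec:fib}

The following lemma is a version for fields of the principle that a variety which is connected by chains of curves of small degree has small degree. This principle is due to Nadel and Campana \cite{Nad,Cam}, see also \cite{KMM}. We give a direct proof in the form that we need.

\begin{lemma}\label{chain}
Let $M$ be a finitely generated extension of a field $K$ of characteristic zero. Let $L$ and $P$ be intermediate fields, such that $P$ is algebraically closed in $M$ and $L\cap P=K$. Put $k:=\trdeg_KL$.

Suppose that $w_1,\ldots,w_N\in L$ are linearly independent over $K$, and that their span over $P$ has dimension at most $b+1$. Then
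$$
N\le\binom{kb+k}{k}.
$$
\end{lemma}

\begin{proof}
Tensor products are over $K$, and scalars act on the left factor. For an $L$-subspace $S$ of $L\otimes L$, define the subspace
$$
\Psi(S):=(L\otimes L)\cap M\cdot\big((P\otimes L)\cap MS\big)
$$
of $S$, where the intersections are taken in $M\otimes L$. The operation $\Psi$ preserves inclusions. Let $\mathfrak d$ be the kernel of the multiplication $L\otimes L\to L$. We first show that
\begin{equation}\label{psizero}
\Psi^k(\mathfrak d)=0.
\end{equation}

Let $\p$ be a nonzero prime ideal of $L\otimes L$, and suppose that $\Psi(\p)=\p$. Then $M\p$ is defined over $P$ as well as over $L$. Fix a $K$-basis of the right factor. Take a nonzero element of $M\p$ with minimal support, and scale it to have a coefficient $1$. Up to scalars, it is the only element of $M\p$ with that support, so its coefficients lie in both $P$ and $L$. It is therefore a nonzero element of $K\otimes L$, hence a unit in $\p$. This is a contradiction, so $\Psi(\p)\ne\p$.

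In characteristic zero, $M\p$ is a radical ideal. So it is the intersection of its finitely many minimal primes $\q$, which contract to $\p$ by flatness. Since $M/P$ is a regular extension, $M\cdot((P\otimes L)\cap\q)$ is a prime ideal, and it is contained in $\q$. It follows that $\Psi(\p)$ is an intersection of prime ideals which are contained in $\p$. Hence $\Psi(\p)$ lies in a prime ideal which is strictly smaller than $\p$. The ring $L\otimes L$ is a localization of an affine $L$-algebra of dimension $k$. So if we start with $\p=\mathfrak d$ and repeat, we reach zero within $k$ steps. This proves \eqref{psizero}.

For a subspace $W\subseteq M^N$, let $W_j$ be the span of the vectors which are obtained from elements of $W$ by applying at most $j$ derivations of $M$ over $K$. If $W$ is defined over an intermediate field, then so is $W_j$, because it suffices to apply derivations of that field to a basis over that field. Now let $W$ be spanned by $w=(w_1,\ldots,w_N)$. Then $W_j$ is spanned by the partial derivatives of $w$ of order at most $j$ with respect to a transcendence basis of $L/K$. So
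\begin{equation}\label{osc}
\dim W_j\le\binom{j+k}{k}.
\end{equation}

Let $U$ be the smallest subspace which contains $w$ and is stable under the derivations of $M$ over $P$. These derivations kill the reduced echelon basis of $U$, so $U$ is defined over $P$. By assumption, $w$ is an $M$-linear combination of $b+1$ vectors in $P^N$, so $\dim U\le b+1$. When $U$ is generated from $w$, each round of differentiation raises the dimension until $U$ is reached. Hence $U\subseteq W_b$, and
$$
W_j\subseteq U_j\subseteq W_{j+b}\qquad\mbox{for all $j$}.
$$

Embed $M^N$ in $M\otimes L$ by $a\mapsto\sum_ia_i\otimes w_i$, and put $S_j:=W_j^\perp\cap L^N$. Then $S_0\subseteq\mathfrak d$ and $MS_{j+b}\subseteq U_j^\perp\subseteq MS_j$. Since $U_j^\perp$ is defined over $P$, we get $S_{j+b}\subseteq\Psi(S_j)$. So $S_{kb}=0$ by \eqref{psizero}. This means that $W_{kb}=M^N$, and \eqref{osc} gives the result.
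\end{proof}

For a closed field $L'\subseteq L$, let $T_{L'}$ be the projective variety over $L'$ which is defined by the relations over $L'$ between the Chow coordinates of $X_L$. It is the generic fiber of $T$ over $L'$. It is geometrically integral, with function field $L$.

\begin{proposition}\label{basefib}
There exists a closed field $L'\subsetneq L$ with $\deg T_{L'}\le(2\rho^2\delta^2)^\rho$.
\end{proposition}

\begin{proof}
Put $e:=2\rho\delta^2$. The integral curves of degree at most $e$ on $T$ form finitely many algebraic families. By corollary \ref{cover}, there are varieties $Q$ and $\mathcal C\subseteq Q\times T$, such that $\mathcal C$ dominates $T$, and its generic fiber over $Q$ is a geometrically integral curve of degree at most $e$.

Let $M:=\C(\mathcal C)$ and $P:=\C(Q)$. Then $P$ is algebraically closed in $M$, so $L':=L\cap P$ is closed. Since $LP=M\ne P$, we have $L'\ne L$. Put $k:=\trdeg_{L'}L$.

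The monomials of degree $j$ in the Chow coordinates span a space over $P$ of dimension at most $je+1$, because this bounds the Hilbert function of an integral curve of degree at most $e$. The dimension of their span over $L'$ is the value at $j$ of the Hilbert function of $T_{L'}$. By lemma \ref{chain} with $K=L'$, it is at most $\binom{kje+k}{k}$. Letting $j\to\infty$, we obtain $\deg T_{L'}\le(ke)^k\le(\rho e)^\rho$.
\end{proof}

\section{Hessians with arbitrary rank}\label{sec:main}

The next lemma turns degrees of varieties into degrees of formulas. Its proof is Kronecker's classical argument.

\begin{lemma}\label{kron}
Let $L'$ be closed and $t\in\C(x)$. Suppose that the graph of $t$ on $X_{L'}$, as a variety in affine $(n+1)$-space over $L'$, has degree at most $d$. Then $t$ is a quotient of two polynomials in $x$ over $L'$ of degree at most $d$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $u$ of $\C(x)/L'$ among the $x_i$, and a linear form $v$ in $x$ which generates $\C(x)$ over $L'(u)$. Let $\lambda$ be a new variable. The characteristic polynomial of $v+\lambda t$ lies in $L'(u)[\lambda,z]$. It is separable for $\lambda=0$, so it is the minimum polynomial of $v+\lambda t$.

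Clear its denominators to get an irreducible $G\in L'[\lambda,u,z]$. Over $L'(\lambda)$, the polynomial $G$ defines the image of the graph under a linear map. So $G$ has degree at most $d$ in $(u,z)$. If we differentiate $G(\lambda,u,v+\lambda t)=0$ at $\lambda=0$, then we get
$$
t=-G_\lambda(0,u,v)/G_z(0,u,v),
$$
where the denominator is nonzero by separability.
\end{proof}

\begin{proposition}\label{step}
Let $L$, $\rho$ and $\delta$ be as in section \ref{sec:curves}, and let $L'\subsetneq L$ be closed. Put $k:=\trdeg_{L'}L$, $\tau:=\deg T_{L'}$,
$$
\delta':=(1+\delta)^\rho\tau\qquad\mbox{and}\qquad\nu':=(\tau+k)\,\nu(L).
$$
Then the following holds.
\begin{enumerate}[\upshape (i)]
\item $\deg L'\le\delta'$ and $\nu(L')\le\nu'$.
\item $L$ is generated over $L'$ by $k+1$ quotients of polynomials over $L'$ of degree at most $\delta'$, in at most $\nu'$ linear forms over $L'$.
\end{enumerate}
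\end{proposition}

\begin{proof}
We compute degrees over an algebraic closure of $L'$. Let $\Gamma\subseteq T_{L'}\times\PP^n$ be the closure of the graph of $X_{L'}\dashrightarrow T_{L'}$. It has codimension $\rho$ and dimension $m:=n-\rho+k$. Write $A$ and $H$ for the hyperplane classes of the two factors.

The equations \eqref{choweq} have class $A+\delta H$, and they define $\Gamma$ as a set over the generic point of $T_{L'}$. So $\Gamma$ is a component of their common zero set. We can therefore reach $\Gamma$ from $T_{L'}\times\PP^n$ in $\rho$ steps, each of which intersects properly with one of these equations and keeps one component containing $\Gamma$. Discarding components does not increase intersection numbers with the nef classes $A$ and $H$. Consequently,
\begin{equation}\label{bezout}
\Gamma\cdot H^{m-1}(H+A)\le\Big(\tbinom{\rho}{k}\delta^{\rho-k}+\tbinom{\rho}{k-1}\delta^{\rho-k+1}\Big)\tau\le\delta'.
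\end{equation}
As $\Gamma\to X_{L'}$ is birational, we get $\deg L'=\Gamma\cdot H^m\le\delta'$.

By the primitive element theorem, $L$ is generated over $L'$ by $k+1$ linear combinations of the Chow coordinates. Let $t$ be one of them. A general affine subspace of codimension $m$ of $(x,t)$-space is given by $m-1$ equations in $x$, and one equation which expresses $t$ in $x$. On $\Gamma$, these have classes $H,\ldots,H$ and $H+A$. The points where the subspace meets the graph of $t$ are isolated solutions on $\Gamma$. So this graph has degree at most $\delta'$, by \eqref{bezout} and B\'ezout's inequality. By lemma \ref{kron}, $t=f/g$ for polynomials $f,g$ over $L'$ of degree at most $\delta'$.

It remains to bound the number of linear forms. Let $\theta_v$ be the infinitesimal translation along $v$, acting on polynomials in $p_1,\ldots,p_\rho$. Then $\theta_vR$ is bilinear in $v$ and $R$. The additive group has no nontrivial characters, so a variety is invariant under the translations along $v$, if and only if $\theta_v$ kills its Chow form. By lemma \ref{transl}, the kernel of $v\mapsto\theta_vR$ is $V(L)$. So this map has rank $\nu(L)$.

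The rank stays at most $\nu(L)$ if $R$ is specialized to any geometric point of $T_{L'}$. A variety of dimension $k$ and degree $\tau$ is spanned by at most $\tau+k$ of its points. So the $v$ for which $\theta_v$ kills the linear span of $T_{L'}$ form a space of codimension at most $\nu'$. This space is defined over $L'$. Its $L'$-points form a subspace $W\subseteq(L')^n$ with $D_vL=0$ for all $v\in W$. In particular, $\nu(L')\le\nu'$.

Choose linear coordinates $(a,z)$ over $L'$, such that $W$ is given by $a=0$. Then $a$ has at most $\nu'$ components. For a suitable basis $v_1,v_2,\ldots$ of $W$, the derivations $D_{v_i}$ kill $L'(a)$, and the matrix $(D_{v_i}z_j)$ is the identity. So the $z_j$ are algebraically independent over $L'(a)$, and $D_{v_i}=\partial/\partial z_i$. Since $D_{v_i}t=0$ for all $i$, we have $t\in L'(a)$. Now substitute constants for $z$ in $t=f/g$, in such a way that $g$ stays nonzero. This gives (ii).
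\end{proof}

\begin{theorem}[Main theorem]\label{main}
Let $L\subseteq\C(x)$ be a closed field of transcendence degree $r\ge1$ and degree $\delta$. Put $\beta:=(2r\delta)^{3^rr!}$. Then there are closed fields
$$
\C=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_s=L
$$
such that the following holds for each $i\ge1$.
\begin{enumerate}[\upshape (i)]
\item $\deg L_i\le\beta$.
\item $L_i$ is generated over $L_{i-1}$ by $1+\trdeg_{L_{i-1}}L_i$ quotients of polynomials in $x$ over $L_{i-1}$ of degree at most $\beta$.
\item If $\delta=1$, then these polynomials can be taken as polynomials in at most $\beta$ linear forms over $L_{i-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r=n$, then $L=\C(x)$ and we take $s=1$. Otherwise, we construct the chain downward by applying proposition \ref{basefib} until we reach $\C$. The transcendence degree drops at each step, because the fields are closed.

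Consider a step which starts from a field of transcendence degree $\rho\le r$ and degree $d$. Suppose that $2rd\le c$. With the notation of proposition \ref{step}, we have $\tau\le(c^2/2)^\rho$, so
$$
2r\delta'\le2r\,(c/r)^\rho(c^2/2)^\rho\le c^{3\rho}.
$$
If the width of the field is at most $c$ as well, then
$$
\nu'\le(\tau+k)c\le2^\rho\tau c\le c^{3\rho}.
$$
So the step replaces $c$ by $c^{3\rho}$. We start with $c=2r\delta$, and each $\rho\le r$ occurs at most once. Hence $c$ never exceeds $\beta$, and proposition \ref{step} gives (i) and (ii). If $\delta=1$, then $\nu(L)=r\le 2r\delta$ by lemma \ref{transl}, which gives (iii).
\end{proof}

We will use the following standard fact. If $D$ is a locally nilpotent derivation of $\C[x]$ and $D(f/g)=0$, with $f$ and $g$ coprime, then $Df=Dg=0$. Indeed, $f\mid Df$ and $g\mid Dg$, whereas $D$ lowers the degree function $\deg_s\exp(sD)(\,\cdot\,)$.

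\begin{corollary}[Main corollary]\label{maincor}
Let $h\in\C(x)$ and $r:=\rk\hess h\ge1$.
\begin{enumerate}[\upshape (i)]
\item $F_h=\C(t_1,\ldots,t_m)$ with $m\le2r$, where each $t_j$ is a quotient of polynomials of degree at most $\beta(r)$ in at most $\beta(r)$ linear forms, all over $\C(t_1,\ldots,t_{j-1})$.
\item $h$ is a polynomial in $x$ of degree at most one over $\C(t_1,\ldots,t_m)$. If $h$ is a form, then $h\in\C(t_1,\ldots,t_m)$.
\item If $h\in\C[x]$, then $F_h$ contains a nonconstant polynomial of degree at most $\beta(r)$ in at most $\beta(r)$ linear forms over $\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
By proposition \ref{gradfield}, theorem \ref{main} applies to $F_h$ with $\delta=1$. It gives $r+s\le2r$ generators, which proves (i). Claim (ii) follows from $x\tp\grad h-h\in F_h$ and Euler's formula.

To prove (iii), take a nonconstant generator $f/g$ of $L_1$ as in theorem \ref{main}, and reduce it to lowest terms. Every element of $F_h$ becomes integral over $\C[\grad h]$, and hence a polynomial, after multiplication by a suitable nonzero element of $\C[\grad h]$. So $V(F_h)$ has a basis of $n-r$ polynomial vectors $v$. For these, $D_v^2x=D_vv=0$, so $D_v$ is locally nilpotent and $D_vf=D_vg=0$. The common kernel of these $D_v$ contains $F_h$ and has transcendence degree at most $r$, so it is $F_h$. Hence $f,g\in F_h$, and one of them is nonconstant.
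\end{proof}

\begin{corollary}\label{lnd}
Let $n\ge2$ and $\delta\ge1$. Let $D$ be a derivation of $\C[x]$ with $D^{\delta+1}x_i=0$ for all $i$. Then $\ker D$ contains a nonconstant polynomial of degree at most $\beta(n-1,\delta)$. In particular, every quasi-translation has a nonconstant polynomial invariant of degree at most $\beta(n-1)$.
\end{corollary}

\begin{proof}
We may assume that $D\ne0$. The kernel $L$ of $D$ in $\C(x)$ is closed, of transcendence degree $n-1$. Its generic fiber is the closure of the orbit $s\mapsto\exp(sD)x$, so $\deg L\le\delta$. Take the numerator and the denominator, in lowest terms, of a nonconstant generator of $L_1$ in theorem \ref{main}. For a quasi-translation $x+H$, take $D=D_H$ and $\delta=1$.
\end{proof}

\section{Gradient fields without polynomials of small degree}

In this section, $x$ and $u$ are $k\times k$ matrices of variables, and $z$ is one more variable. We identify matrices with vectors of length $k^2$, with the standard bilinear form $\langle\cdot,\cdot\rangle$. The quasi-translation below is obtained by substituting an invariant for a parameter, a technique from \cite{dBqt}.

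\begin{theorem}\label{lower}
For every $k\ge2$, there is a polynomial $h$ in $2k^2+1$ variables with $\rk\hess h=2k^2$, such that $F_h$ contains no nonconstant polynomial of degree less than $k$. In particular, the closure of the image of $\grad h$ is a hypersurface without an apex at infinity.
\end{theorem}

\begin{proof}
Take a polynomial vector $a(s)$ and an antisymmetric polynomial matrix $S(s)$, and put
$$
N(s):=a(s)\big(S(s)a(s)\big)\tp=\sum_iN_is^i.
$$
Then $N(s)^2=0$. By interpolation, $N(s)$ can take any finite set of nilpotent matrices of rank one as values. So we may assume that the $N_i$ span $\mathfrak{sl}_k$. Define
$$
t:=\det x,\qquad H:=(t+t^2)\,x\,N(t^2),\qquad h:=\langle u,x+zH\rangle.
$$
From $N(s)^2=0$, we get $\det(x+sH)=t$ and $H(x+sH)=H$. So $\jac H\cdot H=0$. Differentiating this gives $D_H(\jac H)+(\jac H)^2=0$. These two identities show that
$$
D:=\partial_z-\langle H,\partial_x\rangle-\langle(\jac H)\tp u,\partial_u\rangle
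$$
kills $u+z(\jac H)\tp u$, $x+zH$ and $\langle u,H\rangle$, which are the components of $\grad h$. So $DF_h=0$ and $\rk\hess h\le2k^2$. Equality follows by looking at $z=0$.

Let $f\in F_h$ be a polynomial of degree less than $k$. We have $D=\partial_z-\sum_{j\ge1}D^{(j)}$, where for $j\in\{2i+1,2i+2\}$,
$$
D^{(j)}=t^jE(N_i)+j\,t^{j-1}\langle u,xN_i\rangle\langle\grad_xt,\partial_u\rangle,
$$
and $E(A):=\langle xA,\partial_x\rangle+\langle uA\tp,\partial_u\rangle$. The derivation $D^{(j)}$ raises degrees by $jk$. So $Df=0$ implies that $\partial_zf=0$ and $D^{(j)}f=0$ for all $j$. Comparing $j=2i+1$ with $j=2i+2$, we get $E(N_i)f=0$.

Hence $E(A)f=0$ for all $A\in\mathfrak{sl}_k$. Then $f$ is also killed by
$$
[E(A),E(A')]=\langle x[A,A'],\partial_x\rangle-\langle u[A,A']\tp,\partial_u\rangle.
$$
Since $\mathfrak{sl}_k$ is spanned by commutators, $f$ is invariant under right multiplication by $\operatorname{SL}_k$ on $x$ and on $u$ separately. So $f\in\C[\det x,\det u]$, and $f$ is constant because $\deg f<k$.
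\end{proof}

\section{Towers of linear forms}\label{sec:linear}

By theorem \ref{lower}, the generators in corollary \ref{maincor} cannot always be taken linear. If $n$ is large compared to $r$, then there is nevertheless a short tower of linear forms as in \eqref{GNring}, which need not be contained in $F_h$. The argument is the one that bounds the depth of parity decision trees in terms of certificate complexity \cite{ZS}.

\begin{theorem}
Let $K$ be a field of characteristic zero and $h\in K[x]$. Let $N$ be the least number for which there are $l_1,\ldots,l_N\in K[x]$, such that
\begin{enumerate}[\upshape (i)]
\item each $l_i$ is a linear form in $x$ with coefficients in $K[l_1,\ldots,l_{i-1}]$;
\item $h$ is a polynomial in $x$ of degree at most one over $K(l_1,\ldots,l_N)$.
\end{enumerate}
Then $r/2\le N\le r(r+1)/2$, where $r:=\rk\hess h$.
\end{theorem}

\begin{proof}
Let $V\subseteq K(l_1,\ldots,l_N)^n$ be the common kernel of the coefficient rows of the $l_i$. For $v\in V$, we have $D_vl_i=0$ by induction on $i$. So $v\tp(\hess h)v'=D_vD_{v'}h=0$ for all $v,v'\in V$. Since $V$ has codimension at most $N$, it follows that $r\le2N$.

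We prove the upper bound by induction on $r$, the case $r=0$ being trivial. Part (i) of proposition \ref{gradfield} holds over $K$, with the same proof. It shows that for general $p\in K^n$, the matrix $B(p)$ has rank $r$, and $\grad h$ is constant on $p+V_p$, where $V_p:=\ker B(p)$.

Fix such a $p$, and take $q\in K^n$ general. Then $\grad h(q)\ne\grad h(p)$, so $p+V_p$ and $q+V_q$ are disjoint. Hence $V_p+V_q\ne K^n$, and $V_p\cap V_q$ has codimension at most $r-1$ in $V_p$. As $V_q\subseteq\ker\hess h(q)$, the restriction of the bilinear form $\hess h(q)$ to $V_p$ has rank at most $r-1$.

Take $(l_1,\ldots,l_r):=B(p)x$ as the first $r$ coordinates. As a polynomial over $K(l_1,\ldots,l_r)$ in the other coordinates, $h$ has Hessian rank at most $r-1$. By induction, $r(r-1)/2$ further linear forms suffice. Clearing their denominators one after another gives (i), and does not change the fields that they generate.
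\end{proof}

\end{document}
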